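\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\BMW}{BMW}
\DeclareMathOperator{\Barc}{Bar}
\renewcommand{\t}{\mathbbm{1}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\oA}{\overline{A}}

\title{The homology of braided towers of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a general method for proving homological stability for sequences of algebras. Its hypotheses are conditions on a basis, and it can be applied without studying any complex. We deduce homological stability, over any commutative ring, for the Iwahori--Hecke algebras of every sequence of Coxeter groups with a growing tail of type $A$, for the Hecke algebras of the complex reflection groups $G(d,e,n)$, and for the Birman--Murakami--Wenzl algebras. We also prove stability with twisted coefficients for all of these families.
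\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The homology of an augmented algebra $A$ with coefficients in a left module $M$ is $H_*(A;M)=\Tor^A_*(\t,M)$, where $\t$ is the trivial module. We write $H_*(A)$ when $M=\t$. In this paper we give two criteria under which the homology of a sequence of algebras $A_0\to A_1\to\cdots$ is independent of $n$ in a range of degrees. Throughout, $R$ is an arbitrary commutative ring.

\subsection{Homological stability for groups and for algebras}

For groups there is a general theory. Randal-Williams and Wahl \cite{RW} attach complexes to a sequence of groups with a braiding, and show that if these are highly connected then homological stability holds with constant and with polynomial coefficients. Krannich \cite{Kr} extends this to $E_2$-modules. The connectivity must be proved anew in each example.

For algebras, stability has been established family by family. It is known for the Iwahori--Hecke algebras of type $A$ \cite{HepIH} and type $B$ \cite{Mo}, the Temperley--Lieb algebras \cite{BH,Sr}, the Brauer algebras \cite{BHP} and the partition algebras \cite{BHP2}. Boyde \cite{Boyde} gave a common treatment of several cases in which the homology of a diagram algebra agrees with that of a group. These results concern constant coefficients.

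To our knowledge there has been no counterpart of \cite{RW} for algebras, and several natural families have remained open. One consists of the Iwahori--Hecke algebras of general sequences of Coxeter groups, although the groups themselves \cite{HepCox} and their Artin monoids \cite{Boyd} are known to be stable. Others are the cyclotomic Hecke algebras, and the Birman--Murakami--Wenzl (BMW) algebras, which deform the Brauer algebras. We supply such a counterpart, prove its connectivity hypothesis once for a large class of algebras, and settle these cases.

\subsection{Braided towers}

\begin{defn}
A \emph{braided tower} is a sequence of $R$-algebras and homomorphisms $A_0\to A_1\to\cdots$, with units $\sigma_i\in A_{i+1}$ for $i\ge1$, such that $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ and $\sigma_i$ commutes with $A_{i-1}$. An \emph{augmentation} is a compatible family of homomorphisms $A_n\to R$ sending every $\sigma_i$ to $1$. It defines the trivial module $\t$.
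\end{defn}

The basic example is the tower $\cH_n$ of Iwahori--Hecke algebras of type $A$. For a unit $v\in R$, the algebra $\cH_n$ is generated by $\sigma_1,\dots,\sigma_{n-1}$, subject to the braid relations and
\begin{equation}\label{eq:quad}
(\sigma_i-1)(\sigma_i+v)=0 .
\end{equation}
It has a basis $T_w$ indexed by $w\in\fS_n$, where $T_w$ is the product of the $\sigma_i$ along a reduced word for $w$. Write $[m]=\{1,\dots,m\}$, and let $D_m\subseteq\fS_n$ be the set of permutations that are increasing on $[m]$.

If the $\sigma_i$ of a braided tower satisfy \eqref{eq:quad}, then $\cH_n$ maps to $A_n$. Our first criterion asks for a basis of Poincar\'e--Birkhoff--Witt type, in which each basis element involves a definite set of strands.

\begin{defn}\label{def:PBW}
A \emph{PBW tower} is a braided tower satisfying \eqref{eq:quad} with the following property. For every $n$ there are a well-ordered set $\Omega_n\subseteq A_n$ and subsets $\supp(\omega)\subseteq[n]$, for $\omega\in\Omega_n$, such that for all $0\le m\le n$:
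\begin{enumerate}
\item[(P1)] The elements $\omega T_w$ with $\omega\in\Omega_n$, $w\in D_m$ and $w[m]\cap\supp(\omega)=\emptyset$ form a basis of $A_n$ as a right $A_m$-module.
\item[(P2)] If $w\in D_m$ and $w[m]\cap\supp(\omega)\neq\emptyset$, then $\omega T_w\in\sum_{\omega'<\omega}\omega'\cH_nA_m$.
\end{enumerate}
\end{defn}

For example, $\cH_n$ is a PBW tower with $\Omega_n=\{1\}$ and $\supp(1)=\emptyset$.

\subsection{Results}

Coefficient systems and their degrees are defined in Section~\ref{sec:coeff}, following \cite{RW}.

\begin{atheorem}\label{thm:A}
Let $A$ be an augmented PBW tower. Then the map
\[H_i(A_{n-1})\longrightarrow H_i(A_n)\]
is an isomorphism for $n\ge 2i+1$. If $M$ is a coefficient system of degree at most $r$, then the map
\[H_i(A_{n-1};M_{n-1})\longrightarrow H_i(A_n;M_n)\]
is surjective for $n\ge 2i+r+1$, and is an isomorphism for $n\ge 2i+r+2$.
\end{atheorem}

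The first range is already sharp for the symmetric groups \cite{N}. We deduce Theorem~\ref{thm:A} from Theorem~\ref{thm:machine}, which is the analogue of \cite{RW} and needs no quadratic relation.

To state the applications, take any Coxeter diagram with vertex set $\Gamma\sqcup\{s_1\}$. Extend it by a path $s_1,s_2,s_3,\dots$ of simple edges. For $n\geq1$ let $G_n$ be the Coxeter group generated by $\Gamma$ and $s_1,\dots,s_{n-1}$, and let $G_0$ be generated by the elements of $\Gamma$ that commute with $s_1$. These are the sequences considered in \cite{HepCox}. They include types $A$, $B$ and $D$, the series $E_n$, and many sequences of infinite groups.

\begin{atheorem}\label{thm:B}
The conclusions of Theorem~\ref{thm:A} hold for each of the following towers, with any augmentation.
\begin{enumerate}
\item[(a)] The Iwahori--Hecke algebras of the groups $G_n$, for arbitrary, possibly unequal, parameters $q_s\in R$ such that $q_{s_1}$ is a unit.
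\item[(b)] The Ariki--Koike algebras, and the extended affine Hecke algebras of $\mathrm{GL}_n$.
\item[(c)] The tower whose $n$-th term is the Hecke algebra of $G(d,e,n+1)$.
\end{enumerate}
\end{atheorem}

With constant coefficients, part (a) contains the stability theorems of \cite{HepIH} and \cite{Mo}. When all parameters equal $1$ it gives the theorem of \cite{HepCox}, in the same range.

Theorem~\ref{thm:A} does not apply directly to algebras with cups and caps, because $A_n$ need not be flat over $A_{n-1}$ \cite[Section~4]{BHP}. Our second criterion removes the cups and caps. Let $\cC$ be an $R$-linear category with objects $0,1,2,\dots$, and write $\cC(a,b)$ for the morphisms from $a$ to $b$. A \emph{triangular basis} of $\cC$ (compare \cite{BS,GRS}) consists of sets
\[X(m,b)\subseteq\cC(m,b),\qquad Z(m)\subseteq\cC(m,m),\qquad Y(a,m)\subseteq\cC(a,m)\]
for $m\le a,b$. We require that $X(m,m)=Y(m,m)=\{1\}$, and that the composites $xzy$, over all $m\le a,b$, form a basis of $\cC(a,b)$. Put $A_n=\cC(n,n)$. Let $\oA_n$ be its quotient by the ideal $J_n$ spanned by morphisms that factor through an object less than $n$.

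\begin{atheorem}\label{thm:C}
Suppose that $\cC$ has a triangular basis, that $\cC(a,b)=0$ when $a+b$ is odd, and that $\cC$ has a self-adjoint linear endofunctor $F$ with $F(n)=n+1$. Then for every right $\oA_n$-module $N$ and left $\oA_n$-module $M$, the map
\[\Tor_i^{A_n}(N,M)\longrightarrow\Tor_i^{\oA_n}(N,M)\]
is an isomorphism for $i\le n-2$. It is an isomorphism for all $i$ if $n$ is odd or if $0$ is a retract of $2$.
\end{atheorem}

In practice $F$ adds a strand. The last sentence of the theorem is an instance of the theory of stratifying ideals \cite{CPS}, and versions of it for diagram algebras appear in \cite{HHKP,Boyde}. The content of the theorem is the remaining case. For the Temperley--Lieb algebras that case is studied in \cite{BH,BBRS}.

Our main application is to the BMW algebras. They depend on units $q,\lambda\in R$ and an element $\delta\in R$ with $\lambda-\lambda^{-1}=(q-q^{-1})(\delta-1)$. They are generated by crossings $\sigma_i$ and cup-cap elements $U_i$, and killing the $U_i$ gives $\cH_n$ with $v=q^{-2}$. For $q=\lambda=1$ they are the Brauer algebras.

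\begin{atheorem}\label{thm:D}
The following hold for all choices of the parameters.
\begin{enumerate}
\item[(a)] The map $H_i(\BMW_n)\to H_i(\cH_n)$ is an isomorphism for $i\le n-2$. It is an isomorphism for all $i$ if $n$ is odd or $\delta$ is a unit.
\item[(b)] The map $H_i(\BMW_{n-1})\to H_i(\BMW_n)$ is an isomorphism for $n\ge 2i+1$, except possibly when $(i,n)=(1,3)$.
\item[(c)] Let $R$ be noetherian. Let $M$ be a finitely generated coefficient system in which $U_j$ annihilates the image of $M_m$ whenever $j>m$. Then for every $i$, the map $H_i(\BMW_{n-1};M_{n-1})\to H_i(\BMW_n;M_n)$ is an isomorphism for all large $n$.
\end{enumerate}
\end{atheorem}

The main theorems of \cite{BHP} follow from the case $q=\lambda=1$ of (a). In that case the systems in (c) are the finitely generated modules over Patzt's stability category \cite{Patzt}. Thus (c) proves homological stability with coefficients in the modules studied in representation stability. The exception in (b) is necessary: the first homology of the Brauer algebra is $R/2\oplus R/\delta$ on two strands and $R/2$ on three \cite{BHP}.

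By (a), the BMW algebras have the same stable homology as the $\cH_n$, whose cohomology in characteristic zero is computed in \cite{BEM}. We do not compute the stable homology of the towers in Theorem~\ref{thm:B}, and our proof of Theorem~\ref{thm:D}(c) gives no explicit range.

\subsection{Method of proof}

A braided tower has a chain complex $C_n(M)$ built from the induced modules $A_n\otimes_{A_m}M_m$, as in \cite{RW,HepIH,BHP}. For groups, the complex with twisted coefficients is compared with the untwisted one using the diagonal action on a tensor product. An algebra has no such action. We therefore make our hypothesis about a second complex $B_n(P)$, which is defined for every $A_n$-module $P$ and has terms $A_n\otimes_{A_m}P$. A double complex, modelled on an argument of Miller, Patzt and Petersen \cite{MPP}, passes from $B_n$ to $C_n(M)$.

For a PBW tower we filter $B_n(P)$ by $\Omega_n$. Each filtration quotient is a Hecke deformation of the complex of injective words that contain a prescribed set of letters. We show that all of these complexes are acyclic below their top degree.

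For Theorem~\ref{thm:C} we resolve a $\cC$-module $M$ by repeatedly using the counit $M\circ F^2\to M$. This plays the part of the inductive resolutions of \cite{BH,BHP}, and makes no reference to diagrams.

\subsection{Outline}
Section~\ref{sec:background} collects background. Section~\ref{sec:conn} contains the connectivity results, and Sections~\ref{sec:A} and~\ref{sec:B} prove Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:C}, which is independent of these, proves Theorem~\ref{thm:C}. Section~\ref{sec:D} treats the BMW algebras.

\section{Background}\label{sec:background}

\subsection{Braids and Tor groups}

In a braided tower put
\[\beta_{m,i}=\sigma_{m+i}\sigma_{m+i-1}\cdots\sigma_{m+1},\]
so that $\beta_{m,0}=1$. This element commutes with $A_m$. The braid relations give
\begin{equation}\label{eq:slide}
\beta_{m,i}\,\sigma_k=\sigma_{k-1}\,\beta_{m,i}\qquad(m+2\le k\le m+i),
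\end{equation}
and the same identity holds with $\sigma_{m+i}^{-1}\cdots\sigma_{m+1}^{-1}$ in place of $\beta_{m,i}$. It follows that
\begin{equation}\label{eq:face}
\beta_{m,j}\,\beta_{m+1,i}=\beta_{m,i}\,\beta_{m,j}=\beta_{m,i}\,\beta_{m+1,j-1}\,\sigma_{m+1}\qquad(0\le i<j).
\end{equation}

\begin{lem}\label{lem:shapiro}
Suppose that the tower is augmented and that $A_n$ is flat as a right $A_m$-module. For every left $A_m$-module $M$, the natural map
\[H_*(A_m;M)\longrightarrow H_*(A_n;A_n\otimes_{A_m}M)\]
is an isomorphism. The endomorphism $a\otimes x\mapsto a\beta_{m,i}\otimes x$ induces the identity on the target.
\end{lem}

\begin{proof}
Let $Q$ and $Q'$ be projective resolutions of the right module $\t$ over $A_n$ and $A_m$ respectively. Let $f\colon Q'\to Q$ be an $A_m$-linear chain map over the identity. Since $Q$ is flat over $A_m$, the map $Q'\otimes_{A_m}M\to Q\otimes_{A_m}M$ is a quasi-isomorphism. This proves the first claim. The map $y\mapsto f(y)\beta_{m,i}$ is another $A_m$-linear chain map over the identity, so it is homotopic to $f$. This proves the second.
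\end{proof}

\subsection{Coefficient systems}\label{sec:coeff}

\begin{defn}
A \emph{coefficient system} $M$ consists of left $A_m$-modules $M_m$ and $A_m$-linear maps $\phi\colon M_m\to M_{m+1}$, such that $\sigma_k$ fixes the image of $M_m$ in $M_n$ whenever $m<k<n$.

The \emph{shift} $\Sigma M$ has $(\Sigma M)_m=M_{m+1}$ and structure maps $x\mapsto\sigma_{m+1}^{-1}\phi(x)$. It is a coefficient system by the second form of \eqref{eq:slide}, and $\phi$ defines a morphism $M\to\Sigma M$.

The zero system has \emph{degree} $-1$. For $r\geq 0$, a system $M$ has \emph{degree at most $r$} if $M\to\Sigma M$ is injective and its cokernel has degree at most $r-1$.
\end{defn}

The trivial modules form a system of degree $0$, and the unreduced Burau representations of the $\cH_n$ form one of degree $1$. We often omit $\phi$ from the notation. Note that $(\Sigma^jM)_m=M_{m+j}$, with structure maps $x\mapsto\beta_{m,j}^{-1}x$.

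\begin{lem}\label{lem:shift}
Let $M$ have degree at most $r$, where $r\ge0$. Then $\Sigma M$ has degree at most $r$. The map $\phi^j\colon M\to\Sigma^jM$ is injective, and its cokernel has a finite filtration whose quotients have degree at most $r-1$.
\end{lem}

\begin{proof}
By the braid relation, the action of $\sigma_{m+1}^{-1}$ on $(\Sigma^2M)_m=M_{m+2}$ is an automorphism of $\Sigma^2M$. The canonical map $\Sigma M\to\Sigma(\Sigma M)$ is the shift of $M\to\Sigma M$ followed by this automorphism. It is therefore injective, with cokernel isomorphic to $\Sigma(\Sigma M/M)$. The first claim follows by induction on $r$. The cokernel of $\phi^j$ is filtered by the systems $\Sigma^i(\Sigma M/M)$ for $0\le i<j$, which gives the second claim.
\end{proof}

\subsection{Iwahori--Hecke algebras}

We use the standard theory of Coxeter groups \cite{BB}. In particular, the elements of minimal length in the cosets of a standard parabolic subgroup index a basis of the Hecke algebra as a right module over the parabolic subalgebra.

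The set $D_m$ consists of the minimal representatives for $\fS_n/\fS_m$. Hence, for any left $\cH_m$-module $P$,
\begin{equation}\label{eq:cosets}
\cH_n\otimes_{\cH_m}P=\bigoplus_{w\in D_m}T_w\otimes P .
\end{equation}
We have $T_{wu}=T_wT_u$ for $w\in D_m$ and $u\in\fS_m$, and $T_u$ is invertible. So the summand $T_w\otimes P$ can be computed from any representative of the coset $w\fS_m$. We call the set $w[m]$ the \emph{box} of this summand.

\section{High connectivity}\label{sec:conn}

\subsection{The chain complexes}

\begin{defn}
Let $A$ be a braided tower, $P$ a left $A_n$-module and $M$ a coefficient system. For $-1\le p\le n-1$, write $m=n-p-1$ and put
\[B_n(P)_p=A_n\otimes_{A_m}P,\qquad C_n(M)_p=A_n\otimes_{A_m}M_m .\]
Both complexes have differential $\partial=\sum_{i=0}^p(-1)^id_i$, where
\begin{align*}
d_i(a\otimes x)&=a\beta_{m,i}\otimes\beta_{m,i}^{-1}x&&\text{in }B_n(P),\\
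d_i(a\otimes x)&=a\beta_{m,i}\otimes\phi(x)&&\text{in }C_n(M).
\end{align*}
\end{defn}

The identities $d_id_j=d_{j-1}d_i$ for $i<j$ follow from \eqref{eq:face}. Indeed, the extra factor $\sigma_{m+1}$ lies in $A_{m+2}$ and so passes across the tensor sign. In $B_n(P)$ it then cancels its inverse, and in $C_n(M)$ it fixes the image of $M_m$. Note that $H_{-1}(B_n(P))=0$ for $n\ge1$.

\begin{defn}
Let $k\ge1$. A braided tower is \emph{acyclic of slope $k$} if each $A_n$ is flat as a right $A_{n-1}$-module, and $H_p(B_n(P))=0$ for all $P$ whenever $p\ge0$ and $n\ge kp+2$.
\end{defn}

We prove two theorems in this section.

\begin{thm}\label{thm:PBWacyclic}
Every PBW tower is acyclic of slope $1$.
\end{thm}

\begin{thm}\label{thm:twisted}
Let $A$ be acyclic of slope $k$, and let $M$ have degree at most $r$. Then $H_t(C_n(M))=0$ if $t=-1$ and $n\ge r+1$, or if $t\ge0$ and $n\ge kt+r+2$.
\end{thm}

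\subsection{Injective words with prescribed letters}

In this subsection the tower is $\cH$. We fix an $\cH_n$-module $P$ and write $B=B_n(P)$. For $I\subseteq[n]$, let $B(I)$ be the sum of those summands in \eqref{eq:cosets} whose box contains $I$.

This is a subcomplex. Indeed, $T_w\beta_{m,i}$ is a linear combination of elements $T_{wu}$ in which $u$ fixes $[m]$ pointwise, and then $wu[m+1]\supseteq w[m]$. Put
\[B^I=B\Big/\sum_{j\in I}B(\{j\}).\]
When $v=1$ and $P=\t$, the summands of $B$ correspond to the injective words $w(m+1)\cdots w(n)$, and $B^I$ is spanned by the words containing every letter of $I$.

\begin{prop}\label{prop:words}
For every $I\subseteq[n]$ we have $H_p(B^I)=0$ for $p\le n-2$.
\end{prop}

We begin with the case $I=\emptyset$. For $P=\t$ this case is due to Hepworth \cite{HepIH}, and if also $v=1$ it is due to Farmer \cite{Farmer}.

\begin{lem}\label{lem:empty}
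We have $H_p(B)=0$ for $p\le n-2$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being vacuous. Put $c_j=\sigma_{n-1}\cdots\sigma_j$, with $c_n=1$. Sorting the cosets $w\fS_m$ according to the value of $w^{-1}(n)$ gives
\[B_p=B(\{n\})_p\oplus\bigoplus_{j=m+1}^n\cH_{n-1}c_j\otimes P .\]
The $j$-th summand is isomorphic to $\cH_{n-1}\otimes_{\cH_m}P$ via $g\otimes x\mapsto gc_j\otimes x$. If $m\ge1$, then $B(\{n\})_p=\cH_{n-1}c_m\otimes P$, and this is isomorphic to $\cH_{n-1}\otimes_{\cH_{m-1}}P$ via $g\otimes x\mapsto gc_m\otimes c_m^{-1}x$.

We first show that the inclusion of $B(\{n\})$ in $B$ is null-homotopic. Let $E_{p+1}$ be the summand $\cH_{n-1}\otimes_{\cH_{m-1}}P$ of $B_{p+1}$. Since $\beta_{m-1,p+1}=c_m$, the last isomorphism above is the restriction of $d_{p+1}$ to $E_{p+1}$. Let $s$ be its inverse. For $i\le p$, the face $d_i$ sends $E_{p+1}$ into $E_p$, and $d_pd_is=d_id_{p+1}s=d_i$. Hence $d_is=sd_i$, and $\partial s-s\partial$ is $(-1)^{p+1}$ times the inclusion. Therefore $H_*(B)$ embeds in the homology of $B/B(\{n\})$.

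Now consider the face $d_i$ on the $j$-th summand, and put $l=m+i+1$. There are three cases.
\begin{itemize}
\item If $l<j$, then $\beta_{m,i}$ lies in $\cH_{j-1}$ and commutes with $c_j$.
\item If $l=j$, then $c_j\beta_{m,i}=c_{m+1}$, so the face lands in $B(\{n\})$.
\item If $l>j$, then \eqref{eq:slide} gives $c_j\beta_{m,i}\in\cH_{n-1}\,c_j\sigma_j\cdot\sigma_{j-1}\cdots\sigma_{m+1}$. By \eqref{eq:quad} we have $c_j\sigma_j=(1-v)c_j+vc_{j+1}$. Hence $c_j\beta_{m,i}\in\cH_{n-1}c_{m+1}+\cH_{n-1}c_{j+1}$.
\end{itemize}
So the summands with index at least $j$ span a subcomplex of $B/B(\{n\})$. In the $j$-th quotient of this filtration, only the faces with $l<j$ survive. That quotient is therefore $\cH_{n-1}\otimes_{\cH_{j-1}}B_{j-1}(P)$, with degrees raised by $n-j+1$. By induction and freeness of $\cH_{n-1}$ over $\cH_{j-1}$, its homology vanishes in degrees up to $(j-3)+(n-j+1)=n-2$.
\end{proof}

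\begin{proof}[Proof of Proposition~\ref{prop:words}]
Let $I'\subseteq[n]$ have $k$ elements. Let $w_0$ be the permutation that is increasing on $[k]$ and on its complement, and satisfies $w_0[k]=I'$. For every permutation $w$ of $\{k+1,\dots,n\}$ we have $T_{w_0}T_w=T_{w_0w}$. When $m\geq k$, the cosets $w_0w\fS_m$ are exactly those whose box contains $I'$. So left multiplication by $T_{w_0}$ identifies $B(I')$ with the complex $B_{n-k}(P)$ formed using the last $n-k$ strands. By Lemma~\ref{lem:empty}, $H_p(B(I'))=0$ for $p\le n-k-2$.

There is a Mayer--Vietoris resolution
\[\cdots\to\bigoplus_{I'\subseteq I,\ |I'|=2}B(I')\to\bigoplus_{I'\subseteq I,\ |I'|=1}B(I')\to B\to B^I\to0 .\]
It is exact because, for each coset, it restricts to the augmented chain complex of the simplex on $w[m]\cap I$, or to an isomorphism if this set is empty. Thus $H_p(B^I)$ is built from subquotients of the groups $H_{p-|I'|}(B(I'))$. These vanish for $p\le n-2$.
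\end{proof}

\subsection{Filtering a PBW tower}

\begin{proof}[Proof of Theorem~\ref{thm:PBWacyclic}]
Flatness follows from (P1). For $\omega\in\Omega_n$, let $F_\omega\subseteq B_n(P)$ be spanned by the elements $\omega'h\otimes x$ with $\omega'\le\omega$, $h\in\cH_n$ and $x\in P$. Define $F_{<\omega}$ similarly. These are subcomplexes, because each $\beta_{m,i}$ lies in $\cH_n$. By (P1) the $F_\omega$ exhaust $B_n(P)$.

By (P2) and transfinite induction, $(F_\omega)_p$ is the sum of the modules $\omega'T_w\otimes P$ with $\omega'\le\omega$, $w\in D_m$ and $w[m]\cap\supp(\omega')=\emptyset$. By (P1) this sum is direct, and each summand is a copy of $P$. It follows that $h\otimes x\mapsto\omega h\otimes x$ induces an isomorphism of complexes
\[B^{\supp(\omega)}\xrightarrow{\ \cong\ }F_\omega/F_{<\omega},\]
where $B$ is formed by restricting $P$ to $\cH_n$. Proposition~\ref{prop:words} and transfinite induction now give $H_p(B_n(P))=0$ for $p\le n-2$.
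\end{proof}

\subsection{Twisted coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
We use induction on $r$, the case $r=-1$ being trivial. Let $r\ge0$, and fix $n$ and $t$ as in the statement.

For $p,q\ge-1$ with $m=n-p-q-2\ge0$, put $l=m+q+1$ and
\[X_{p,q}=A_n\otimes_{A_m}M_l .\]
Define $v_j\colon X_{p,q}\to X_{p,q-1}$ for $0\le j\le q$, and $h_i\colon X_{p,q}\to X_{p-1,q}$ for $0\le i\le p$, by
\[v_j(a\otimes x)=a\beta_{m,j}\otimes\beta_{m,j}^{-1}x,\qquad h_i(a\otimes x)=a\beta_{m,q+1+i}\otimes\beta_{m,q+1}^{-1}x .\]
By \eqref{eq:face},
\begin{align*}
\beta_{m,q+1+i}\,\beta_{m+1,j}&=\beta_{m,j}\,\beta_{m+1,q+i}\,\sigma_{m+1},\\
\beta_{m,q+1}\,\beta_{m+1,j}&=\beta_{m,j}\,\beta_{m+1,q}\,\sigma_{m+1}.
\end{align*}
Moving $\sigma_{m+1}$ across the tensor sign shows that $v_jh_i=h_iv_j$.

The $p$-th column of $X$ is $A_n\otimes_{A_l}B_l(M_l)$, where $l=n-p-1$. To identify the $q$-th row, put
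\[\theta_m=\beta_{m,q+1}\,\beta_{m+1,q+1}\cdots\beta_{m+p,q+1}.\]
This braid moves a block of $p+1$ strands past a block of $q+1$ strands. It commutes with $A_m$, and satisfies $\sigma_{u+q+1}\theta_m=\theta_m\sigma_u$ for $m<u\le m+p$. Hence
\[\beta_{m,q+1+i}\,\theta_{m+1}=\beta_{l,i}\,\theta_m=\theta_m\,\beta_{m,i}.\]
It follows that $a\otimes x\mapsto a\theta_m\otimes x$ identifies the $q$-th row, together with its faces, with
\[A_n\otimes_{A_{n-q-1}}C_{n-q-1}(\Sigma^{q+1}M).\]
In particular $X$ is a double complex. We place $X_{p,q}$ in total degree $p+q+1$, and use the total differential $\sum_j(-1)^jv_j+\sum_i(-1)^{q+1+i}h_i$.

Let $Y_{p,q}=A_n\otimes_{A_m}M_m$. By flatness this is a submodule of $X_{p,q}$. It is also equal to $C_n(M)_{p+q+1}$, and on it we have $v_j=d_j$ and $h_i=d_{q+1+i}$. So $Y$ is a subcomplex of $X$, and the sum of the identity maps is a chain map $Y\to C_n(M)$. This chain map is left inverse to the inclusion of the row $q=-1$. Therefore $H_t(C_n(M))$ is a summand of $H_t(Y)$, and it is enough to prove that
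\[H_t(X)=0\qquad\text{and}\qquad H_{t+1}(X/Y)=0 .\]

For the first claim, let $p+q+1=t$. If $q=-1$, then $l=n-t-1\ge1$. If $q\ge0$, then $l=n-(t-q)\ge kq+2$. In both cases the $p$-th column is exact in degree $q$, by acyclicity and flatness.

For the second claim, note that the row $q=-1$ of $X/Y$ is zero. For $q\ge0$ the $q$-th row is $A_n\otimes_{A_{n'}}C_{n'}(\Sigma^{q+1}M/M)$, where $n'=n-q-1$. Let $p+q=t$. If $p=-1$, then $n'=n-t-2\ge r$. If $p\ge0$, then $n'\ge kp+r+1$. The functor $C_{n'}$ is exact, so Lemma~\ref{lem:shift} and the inductive hypothesis show that the row is exact in degree $p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

Theorem~\ref{thm:A} follows from Theorem~\ref{thm:PBWacyclic} and the case $k=1$ of the next result.

\begin{thm}\label{thm:machine}
Let $A$ be an augmented braided tower that is acyclic of slope $k$, and put $K=\max(k,2)$. If $M$ has degree at most $r$, where $r\geq 0$, then
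\[s_{i,n}\colon H_i(A_{n-1};M_{n-1})\longrightarrow H_i(A_n;M_n)\]
is surjective for $n\ge Ki+r+1$, and is an isomorphism for $n\ge Ki+r+2$. If $k=1$ and $M=\t$, then it is an isomorphism for $n\ge2i+1$.
\end{thm}

\begin{proof}
Put $(a,b)=(r+1,r+2)$ in general, and $(a,b)=(1,1)$ for the last sentence. We show by induction on $i$ that $s_{i,n}$ is surjective for $n\ge Ki+a$ and injective for $n\ge Ki+b$. When $M=\t$, the case $i=0$ is clear.

Let $Q$ be a projective resolution of the right $A_n$-module $\t$, and consider the double complex $Q\otimes_{A_n}C_n(M)$. By Theorem~\ref{thm:twisted}, its homology vanishes in degree $i-1$ if $n\ge Ki+a$, and in degree $i$ if $n\ge Ki+b$. For the last sentence of the theorem, the second assertion uses $i\geq1$.

By Lemma~\ref{lem:shapiro}, there is a spectral sequence converging to this homology with
\[E^1_{p,q}=H_q(A_{n-p-1};M_{n-p-1}),\]
in which every face induces the stabilisation map. So $d^1$ is the stabilisation map for even $p$, and is zero for odd $p$. For $j\geq0$ and $n-2j\ge1$ this gives
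\[E^2_{2j-1,q}=\operatorname{coker}s_{q,n-2j},\qquad E^2_{2j,q}=\ker s_{q,n-2j}.\]

Suppose that $n\ge Ki+a$. The differentials into $E^2_{-1,i}$ have sources in positions $(p,i-p)$ with $p\ge1$. If $p=2j-1$ and $q=i-p$, then
\[n-2j\ge Kq+a+K(2j-1)-2j\ge Kq+a .\]
If $p=2j$ and $q=i-p$, then $n-2j\ge Kq+a+2\ge Kq+b$. All these sources vanish by induction. Hence $\operatorname{coker}s_{i,n}$ survives to $E^\infty$, and is zero.

Suppose that $n\ge Ki+b$. The differentials into $E^2_{0,i}$ have sources in positions $(p,i+1-p)$ with $p\ge2$. Put $q=i+1-p$. If $p=2j$, then $K(2j-1)\ge2j$. If $p=2j-1$, then $j\ge2$ and $K(2j-2)\ge2j$. In both cases $n-2j\ge Kq+b$, so the sources vanish by induction. Hence $\ker s_{i,n}$ survives to $E^\infty$, and is zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

\subsection{Coxeter groups}

Choose parameters $q_s\in R$ that agree on conjugate generators, with $q=q_{s_1}$ a unit. Let $A_n$ be the Iwahori--Hecke algebra of $G_n$, with standard basis $\tau_x$ for $x\in G_n$ and quadratic relations $(\tau_s-q_s)(\tau_s+1)=0$. The elements $\sigma_i=q^{-1}\tau_{s_i}$ make $A$ a braided tower satisfying \eqref{eq:quad}. The usual trivial module, on which $\tau_s$ acts as $q_s$, is an augmentation. We identify $\fS_n$ with $\langle s_1,\dots,s_{n-1}\rangle$, so that $T_w$ is a unit multiple of $\tau_w$.

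Part (a) of Theorem~\ref{thm:B} is a consequence of the following.

\begin{prop}
This is a PBW tower.
\end{prop}

\begin{proof}
The case $n=0$ is trivial, so let $n\geq1$. Let $\Gamma_0\subseteq\Gamma$ be the generating set of $G_0$. We use the geometric representation, with simple roots $\alpha_t$ for $t\in\Gamma$ and $\alpha_i=\alpha_{s_i}$. Recall that $s$ is a right descent of $x$ if and only if the root $x\alpha_s$ is negative.

Every $x\in G_n$ is uniquely a product $uw$ with $w\in\fS_n$ and $u$ of minimal length in $x\fS_n$. Then $\tau_x=\tau_u\tau_w$, and every $u\alpha_i$ is positive. Let $\Omega_n$ consist of the $\tau_u$ for which $u$ is minimal in $u\fS_n$ and has no right descent in $\Gamma_0$. Give it any well-order that refines the length.

We determine the right descents of $x=uw$. The generator $s_i$ is a descent of $x$ if and only if it is a descent of $w$. For $t\in\Gamma_0$ we have $w\alpha_t=\alpha_t$, so $t$ is a descent of $x$ if and only if it is a descent of $u$.

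Now let $t\in\Gamma\setminus\Gamma_0$. Then $s_1\alpha_t=\alpha_t+c_t\alpha_1$ with $c_t>0$, and $s_2,s_3,\dots$ fix $\alpha_t$. If $w(1)=j$, then $w=s_{j-1}\cdots s_1w'$ with $w'(1)=1$, and so
\[x\alpha_t=u\alpha_t+c_t\,(u\alpha_1+\dots+u\alpha_{j-1}).\]
If this root is positive for some $j$, then it is positive for all larger $j$. Hence there is an integer $0\le k(u)\le n$ such that $uw$ has a descent in $\Gamma\setminus\Gamma_0$ if and only if $w(1)\le k(u)$. Put $\supp(\tau_u)=[k(u)]$.

For $m\ge1$ and $w\in D_m$, the number $w(1)$ is the least element of $w[m]$. It follows, for every $m\geq 0$, that $uw$ is minimal in $uwG_m$ exactly when $\tau_u\in\Omega_n$, $w\in D_m$ and $w[m]\cap[k(u)]=\emptyset$. This proves (P1).

For (P2), let $\tau_u\in\Omega_n$ and $w\in D_m$, and suppose that $w[m]$ meets $[k(u)]$. Then $uw=xy$, where $x$ is minimal in $uwG_m$ and $1\ne y\in G_m$. Write $x=u'w'$ as above, so that $\tau_{u'}\in\Omega_n$ and $w'\in D_m$. Then
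\[\tau_u\tau_w=\tau_{u'}\tau_{w'}\tau_y\in\tau_{u'}\cH_nA_m .\]
We have $x\le uw$ in the Bruhat order. Passing to minimal coset representatives preserves this order \cite[Proposition~2.5.1]{BB}, so $u'\le u$. If $u'=u$, then $y=w'^{-1}w$ lies in $G_m\cap\fS_n=\fS_m$. Since $w$ and $w'$ both lie in $D_m$, this forces $y=1$, a contradiction. So $u'$ is shorter than $u$.
\end{proof}

\subsection{Cyclotomic and affine Hecke algebras}

Let $q\in R$ be a unit. Let $A_n^+$ be generated by $L$ and $\tau_1,\dots,\tau_{n-1}$, subject to the braid relations among the $\tau_i$ and
\[(\tau_i-q)(\tau_i+1)=0,\qquad L\tau_1L\tau_1=\tau_1L\tau_1L,\qquad L\tau_i=\tau_iL\quad(i\ge2).\]
We put $A_0^+=R$. The elements $L_1=L$ and $L_{j+1}=q^{-1}\tau_jL_j\tau_j$ commute with each other, and $A_n^+$ has basis $L^a\tau_w$, where $L^a=L_1^{a_1}\cdots L_n^{a_n}$, $a\in\mathbb N^n$ and $w\in\fS_n$. Inverting the central element $L_1\cdots L_n$ gives the extended affine Hecke algebra of $\mathrm{GL}_n$.

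For a monic polynomial $f$ of degree $d\geq 1$, the Ariki--Koike algebra is $A_n=A_n^+/(f(L))$. It has basis $L^a\tau_w$ with $0\le a_j<d$ for all $j$ \cite{AK}. We make $A$ and $A^+$ into braided towers by setting $\sigma_i=q\tau_i^{-1}$. These elements satisfy \eqref{eq:quad} with $v=q$, and
\begin{equation}\label{eq:JM}
L_{j+1}\sigma_j=q\,\sigma_j^{-1}L_j .
\end{equation}

\begin{prop}\label{prop:AK}
Both $A$ and $A^+$ are PBW towers.
\end{prop}

\begin{proof}
Let $\Omega_n$ be the set of monomials $L^a$ occurring in the basis, well-ordered so as to refine the total degree. Put $\supp(L^a)=\{j:a_j>0\}$.

Suppose that $w\in D_m$, and that $j\in w[m]$ has $a_j>0$. Choose $u\in\fS_m$ with $wu(1)=j$. Then $T_wT_u=\sigma_{j-1}\cdots\sigma_1T_{w'}$ with $w'(1)=1$, and $T_{w'}$ commutes with $L_1$. By \eqref{eq:JM},
\[L^aT_w=q^{j-1}\,L^{a'}\,\sigma_{j-1}^{-1}\cdots\sigma_1^{-1}T_{w'}\cdot L_1T_u^{-1},\]
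where $a'$ is obtained from $a$ by lowering $a_j$ by one. This proves (P2).

By induction on the degree, the elements listed in (P1) therefore generate the right $A_m$-module $A_n$, and likewise for $A^+$. In the Ariki--Koike case there are $d^{\,n-m}\,n!/m!$ of them. This number is the ratio of the ranks of $A_n$ and $A_m$ over $R$. A surjection between free $R$-modules of the same finite rank is an isomorphism, so (P1) holds.

A relation among these elements in $A_n^+$ involves only finitely many monomials. Passing to the quotient with $f(L)=L^d$, for large $d$, shows that the relation is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(b)]
For the Ariki--Koike algebras, combine Proposition~\ref{prop:AK} with Theorem~\ref{thm:A}. Central localisation does not change $\Tor$ groups between modules over the localised ring. So the affine case follows from the result for $A^+$.
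\end{proof}

Finally, let $e$ divide $d$, and suppose that $f(L)$ is a polynomial in $L^e$ with invertible constant term. Then $A_n$ is graded by $\mathbb Z/e$, with $L$ in degree $1$ and the $\tau_i$ in degree $0$. The degree zero part $A_n^0$ is the Hecke algebra of $G(d,e,n)$ \cite{Ar}. The algebras $A^0_{n+1}$, with the elements $\sigma_2,\sigma_3,\dots$, form a braided tower.

\begin{proof}[Proof of Theorem~\ref{thm:B}(c)]
By Theorem~\ref{thm:machine}, it is enough to show that this tower is acyclic of slope $1$.

For $m\ge1$ the elements $1,L,\dots,L^{e-1}$ form a left and a right basis of $A_m$ over $A_m^0$. Hence $A_n=A_n^0\otimes_{A_m^0}A_m$ for $n\geq m$. Moreover $A_n^0$ is a summand of the free right $A_m^0$-module $A_n$, which gives flatness.

Let $P$ be an $A^0_{n+1}$-module, and put $P'=A_{n+1}\otimes_{A^0_{n+1}}P$. For $m\ge1$ we have
\[A_{n+1}\otimes_{A_m}P'=A^0_{n+1}\otimes_{A^0_m}P',\]
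and $P$ is a summand of $P'$ over $A_{n+1}^0$. So the complex $B_n(P)$ of our tower is a summand of the part of $B_{n+1}(P')$ in degrees at most $n-1$. By Theorem~\ref{thm:PBWacyclic} it is exact in degrees at most $n-2$.
\end{proof}

\section{Removing cups and caps}\label{sec:C}

In this section $\cC$ satisfies the hypotheses of Theorem~\ref{thm:C}. Left and right modules over a linear category are covariant and contravariant linear functors to $R$-modules. A left module is \emph{free} if it is a sum of modules $\cC(m,-)$, and the objects $m$ that occur are its \emph{generating objects}. The hypotheses also hold for $\cC^{\mathrm{op}}$, so everything proved for left modules holds for right modules.

The adjunction has two consequences that we use repeatedly.
\begin{itemize}
\item For $m\ge1$, the counit $m+2\to m$ is a split epimorphism, by a triangle identity. So $m$ is a retract of $m+2$.
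\item For $m\ge1$, every morphism $0\to m=F(m-1)$ factors through the unit $0\to2$.
\end{itemize}

\subsection{Standard modules}

Let $I^{\le m}$ be the ideal of $\cC$ spanned by morphisms that factor through an object at most $m$. Put $I^{<m}=I^{\le m-1}$, and define
\[\Delta_m=\cC(m,-)/I^{<m}(m,-).\]
This module vanishes on objects less than $m$, and $\Delta_m(m)=\oA_m$.

\begin{lem}\label{lem:standard}
Each $\Delta_m(b)$ is free as a right $\oA_m$-module. The module $\Delta_m$ has a free resolution that begins with $\cC(m,-)$, and whose later terms have generating objects $m'<m$ with $m'\equiv m\pmod 2$.
\end{lem}

\begin{proof}
We claim that $I^{\le m}$ is spanned by the basis elements $xzy$ whose middle object is at most $m$. Modulo $I^{<m}$, a morphism factoring through $m$ is a combination of composites $(xz)(z'y)$ with $z,z'\in Z(m)$. Also $zz'$ lies in the span of $Z(m)$ modulo $I^{<m}$. The claim follows by induction on $m$.

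Hence $\Delta_m(b)$ has basis $\{xz\}$, and so is free over $\oA_m$ on $X(m,b)$. Moreover, precomposition with the elements of $Y(m,m')$ gives an isomorphism
\[\bigoplus_{Y(m,m')}\Delta_{m'}\cong I^{\le m'}(m,-)/I^{<m'}(m,-).\]
The kernel of $\cC(m,-)\to\Delta_m$ is therefore filtered by sums of modules $\Delta_{m'}$, with $m'<m$ of the same parity as $m$. The second statement follows by induction and the horseshoe lemma.
\end{proof}

\subsection{Resolutions from the counit}

\begin{lem}\label{lem:counit}
Let $L$ be a right $\cC$-module that vanishes on all positive objects. Let $M$ be a left $\cC$-module that vanishes on all objects less than $2s$. Then $\Tor_i^{\cC}(L,M)=0$ for $i<s$.
\end{lem}

\begin{proof}
The functor $M\mapsto M\circ F^2$ is exact and preserves sums. By adjunction it sends $\cC(m,-)$ to $\cC(m+2,-)$. So $M\circ F^2$ has a free resolution whose generating objects are all positive, and hence $\Tor_*^{\cC}(L,M\circ F^2)=0$.

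Let $s\ge1$. The counit induces a map $M\circ F^2\to M$. This is surjective on positive objects because the counit is split there, and on $0$ because $M(0)=0$. Its kernel $M'$ vanishes on objects less than $2s-2$. Thus $\Tor_0^\cC(L,M)=0$, and $\Tor_i^\cC(L,M)\cong\Tor_{i-1}^\cC(L,M')$ for $i\geq 1$. The result follows by induction on $s$.
\end{proof}

Fix $n\ge1$. Let $\cD$ be the full subcategory of $\cC$ on the objects $m\le n$ with $m\equiv n\pmod2$. The restriction of $\Delta_n$ to $\cD$ is the module $\oA_n$, concentrated at the object $n$. The resolution in Lemma~\ref{lem:standard} restricts to a free resolution of $\oA_n$ over $\cD$.

\begin{lem}\label{lem:positive}
If $n=2s$, then the left $\cD$-module $\oA_n$ has a free resolution whose terms in degrees less than $s$ have only positive generating objects.
\end{lem}

\begin{proof}
Let $L$ be the quotient of $\cD(-,0)$ by the morphisms that factor through a positive object. It vanishes on positive objects. Extending it by zero gives a right $\cC$-module, because every morphism from $0$ to a positive object factors through $2$. Computing with the resolution of Lemma~\ref{lem:standard}, and then applying Lemma~\ref{lem:counit}, we find
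\[\Tor_i^{\cD}(L,\oA_n)=\Tor_i^{\cC}(L,\Delta_n)=0\qquad(i<s).\]

For any left $\cD$-module $M$, the group $L\otimes_{\cD}M$ is the quotient of $M(0)$ by the images of the $M(m)$ with $m>0$. If this vanishes, then $M$ is a quotient of a free module $P$ with positive generating objects. Since $\Tor_*^\cD(L,P)=0$, the kernel $M'$ satisfies $\Tor_i^\cD(L,M')\cong\Tor_{i+1}^\cD(L,M)$. Starting from $M=\oA_n$, we may carry out this step $s$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The case $n=0$ is trivial, so let $n\geq1$. We have
\[N\otimes^{\mathbb L}_{A_n}M\simeq N\otimes^{\mathbb L}_{\oA_n}\big(\oA_n\otimes^{\mathbb L}_{A_n}\oA_n\big)\otimes^{\mathbb L}_{\oA_n}M .\]
It therefore suffices to show that $\Tor_i^{A_n}(\oA_n,\oA_n)$ vanishes for $1\le i\le n-2$, and for all $i\ge1$ in the two special cases.

By Lemma~\ref{lem:standard} we have $\Tor_i^{\cD}(\oA_n,\oA_n)=0$ for all $i\ge1$, because the right module $\oA_n$ vanishes on objects less than $n$. In the two special cases every object of $\cD$ is a retract of $n$. Then $\cD$ is Morita equivalent to $A_n$, and we are done.

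Now let $n=2s$, and let $\cD'\subset\cD$ be the full subcategory on the positive objects. It is Morita equivalent to $A_n$. For right and left $\cD$-modules $N$ and $M$ that are projective over $R$, consider the quotient of two-sided bar complexes
\[K(N,M)=\Barc(N,\cD,M)/\Barc(N,\cD',M).\]
It is concentrated in non-negative degrees and is exact in each variable. It is acyclic if $M=\cD(m,-)$ with $m>0$, since both bar complexes then resolve $N(m)$. The same holds with the two variables exchanged.

Let $M'$ be the $s$-th syzygy in the resolution of Lemma~\ref{lem:positive}, and let $N'$ be the corresponding syzygy of the right module $\oA_n$. All of the syzygies involved are projective over $R$. Dimension shifting in both variables gives
\[H_i\big(K(\oA_n,\oA_n)\big)\cong H_{i-2s}\big(K(N',M')\big)=0\qquad(i<n).\]
Hence $\Tor_i^{\cD'}(\oA_n,\oA_n)\cong\Tor_i^{\cD}(\oA_n,\oA_n)$ for $i\le n-2$, as required.
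\end{proof}

\section{Proof of Theorem~\ref{thm:D}}\label{sec:D}

\subsection{The BMW algebras}

Let $\cC$ be the Kauffman skein category. The module $\cC(a,b)$ is spanned by framed unoriented tangles with $a$ source points and $b$ target points. The relations say that a closed loop equals $\delta$, that a curl equals $\lambda^{\pm1}$, and that
\[g-g^{-1}=(q-q^{-1})(1-U),\]
where $g$ is a crossing and $U$ is a cap followed by a cup. Then $A_n=\cC(n,n)$ is $\BMW_n$. It forms a braided tower with $\sigma_i=q^{-1}g_i$. The module $\t$ is defined by $\sigma_i\mapsto1$ and $U_i\mapsto0$.

Call a tangle diagram \emph{reduced} if it has no closed components, no strand crosses itself, and any two strands cross at most once. We use the following form of the basis theorem of Morton and Wassermann \cite{MW}. The case $a\neq b$ follows from the case $a=b$ by bending strands.
\begin{itemize}
\item Any choice of one reduced tangle for each perfect matching of the endpoints is a basis of $\cC(a,b)$.
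\item Two reduced tangles with the same matching differ by a linear combination of reduced tangles with fewer crossings.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:D}(a) and (b)]
Let $Y(a,m)$ contain one reduced tangle for each matching that has no cups and whose $m$ through strands do not cross each other. Let $X(m,b)$ consist of the reflections of the elements of $Y(b,m)$. Let $Z(m)$ be the set of positive permutation braids. The composites $xzy$ are reduced and realise each matching once, so this is a triangular basis.

Adding a strand on the right is a self-adjoint functor, whose unit and counit are a cup and a cap. If $\delta$ is a unit, then $0$ is a retract of $2$. The algebra $\oA_n$ has basis $Z(n)$ and satisfies \eqref{eq:quad} with $v=q^{-2}$, so $\oA_n=\cH_n$. Part (a) now follows from Theorem~\ref{thm:C}.

Part (b) is clear for $i=0$. If $i\ge1$, $n\ge2i+1$ and $(i,n)\ne(1,3)$, then $i\le n-3$. So (a) applies to both $n-1$ and $n$, and (b) follows from Theorem~\ref{thm:A} for $\cH$.
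\end{proof}

\begin{rem}
The same argument proves stability for any category as in Theorem~\ref{thm:C} whose algebras $\oA_n$ form a PBW tower. Triangular bases for the cyclotomic analogues of $\cC$, where $\oA_n$ is an Ariki--Koike algebra, are constructed for admissible parameters in \cite{GRS}.
\end{rem}

\subsection{Finitely generated coefficient systems}

For the rest of this section, a \emph{system} is a coefficient system in which $U_j$ annihilates the image of $M_m$ whenever $j>m$. For $n\geq k$, let $A'_{n-k}$ be the copy of $A_{n-k}$ in $A_n$ on the last $n-k$ strands. Define
\[P(k)_n=A_n\otimes_{A'_{n-k}}\t,\]
and put $P(k)_n=0$ for $n<k$. The inclusions $A_n\to A_{n+1}$ make $P(k)$ a system, and maps $P(k)\to M$ correspond to elements of $M_k$. A system is \emph{finitely generated} if it is a quotient of a finite sum of systems $P(k)$.

The first lemma extends the replacement for Shapiro's lemma in \cite{BHP}.

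\begin{lem}\label{lem:free}
For $k\ge1$ and $n\ge k+2$ there are isomorphisms $H_*(A_n;P(k)_n)\cong H_*(\cH_{n-k})$, compatible with stabilisation.
\end{lem}

\begin{proof}
Put $m=n-k$, and let $G\colon\cC\to\cC$ add $k$ strands on the left. This functor is self-adjoint. In particular $\cC(m,n+k)\cong A_n$ as an $(A_n,A_m)$-bimodule, where $A_m$ acts through $A'_m$.

Every morphism from an object $m'<m$ to $n+k$ factors through $m$, by the two observations at the start of Section~\ref{sec:C}. Hence $I^{<m}(m,n+k)=\cC(m,n+k)J_m$, and so
\[\Delta_m(n+k)\cong A_n\otimes_{A'_m}\cH_m .\]

Evaluate the resolution of Lemma~\ref{lem:standard} at $G(n)=n+k$. By adjunction this resolves $\Delta_m(n+k)$ by sums of the left $A_n$-modules $\cC(m'+k,n)$, with $m'<m$ in positive degrees. These modules are projective, since $m'+k\geq 1$ is a retract of $n$. For $m'<m$ they are killed by $\cH_n\otimes_{A_n}-$, since the corresponding idempotent lies in $J_n$. Therefore
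\[\Tor^{A_n}_i(\cH_n,\Delta_m(n+k))=0\quad(i>0),\qquad \cH_n\otimes_{A_n}\Delta_m(n+k)\cong\cH_n .\]

Both $\Delta_m(n+k)$ and $\cH_n$ are free as right $\cH_m$-modules. Tensoring them with a free $\cH_m$-resolution of $\t$ shows that $\Tor_i^{A_n}(\cH_n,P(k)_n)=0$ for $i>0$. Change of rings and Shapiro's lemma now give natural isomorphisms
\[H_*(A_n;P(k)_n)\cong H_*(\cH_n;\cH_n\otimes_{\cH_m}\t)\cong H_*(\cH_m).\qedhere\]
\end{proof}

\begin{lem}\label{lem:noeth}
If $R$ is noetherian, then every subsystem of a finitely generated system is finitely generated.
\end{lem}

\begin{proof}
Let $\mathrm{OI}$ be the category of finite ordered sets and increasing injections. For $f\colon[m]\to[n]$ in $\mathrm{OI}$, let $w_f\in\fS_n$ be the extension of $f$ that is increasing on $[n]\setminus[m]$. Write $T_w$ for the product of the $\sigma_i$ along a reduced word for $w$. For composable injections we have $T_{w_{f'}}T_{w_f}=T_{w_{f'f}}T_u$, where $u$ fixes $[m]$ pointwise. So the maps $T_{w_f}\phi^{n-m}$ make every system an $\mathrm{OI}$-module, and subsystems are submodules.

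Submodules of finitely generated $\mathrm{OI}$-modules over a noetherian ring are finitely generated \cite[Section~7.1]{SS}. Each $P(k)_n$ is a finitely generated $R$-module. It therefore suffices to show that, for large $n$, the module $P(k)_n$ is spanned by the images of the $P(k)_m$ with $m\le2k$. We show that every reduced tangle $x$ lies in this span, by induction on its number of crossings. Call the last $n-k$ source points the \emph{block}.

Suppose that two adjacent points $j,j+1$ of the block are joined to each other. Modulo tangles with fewer crossings, $x$ factors through the cap at $j,j+1$. It then has the form $x'U_j$, because the cup is a split monomorphism for $n\geq3$. This is zero in $P(k)_n$.

Suppose instead that the strands from two adjacent points of the block cross. Modulo tangles with fewer crossings, $x=x'g_j$, where $x'$ is reduced and has one crossing fewer than $x$. This equals $qx'$ in $P(k)_n$.

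In the remaining case no two points of the block are joined, as one sees by considering an innermost such pair. The strands leaving the block are then in planar order. From left to right, at most $k$ of them end at the first $k$ source points, and the rest are through strands that do not cross each other. So $x$ has the same matching as $T_{w_f}y$, for some $f\colon[m]\to[n]$ with $k\le m\le2k$ and some reduced $y\in A_m$.

Choose $y$ so that its strands lie at distinct heights. The strands of $T_{w_f}y$ then also lie at distinct heights, so it is a unit multiple of a reduced tangle. Hence $x$ is a multiple of $T_{w_f}y$ modulo tangles with fewer crossings, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(c)]
By Lemma~\ref{lem:noeth}, the system $M$ has a resolution $P_\bullet\to M$ in which each term is a finite sum of systems $P(k)$. There are spectral sequences
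\[E^1_{p,q}=H_q\big(A_n;(P_p)_n\big)\Longrightarrow H_{p+q}(A_n;M_n),\]
compatible with stabilisation.

The homology of $P(0)=\t$ stabilises by part (b). For $k\ge1$, the homology of $P(k)$ stabilises by Lemma~\ref{lem:free} and Theorem~\ref{thm:A}. Only finitely many $P(k)$ occur in the terms with $p\le i+1$. So for all large $n$, stabilisation is an isomorphism on $E^1_{p,q}$ whenever $p+q\le i+1$. It is then an isomorphism on the abutment in degree $i$.
\end{proof}

\end{document}
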